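\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,enumitem,mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{alg}{Algorithm}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\sym}{\mathbin{\triangle}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\est}{\mathrm{est}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\ctr}{\mathrm{ctr}}
\newcommand{\Refresh}{\textnormal{\textsc{Refresh}}}

\title{Adversarially Robust Dynamic Correlation Clustering\\ with a Single Local Operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit correlation clustering on a complete graph whose $(+)$ and $(-)$ labels are flipped by an \emph{adaptive} adversary. Braverman, Dharangutte, Pai, Shah, and Wang showed how to maintain an $O(1)$-approximation in $O(\log^2 n)$ amortized time per flip. We give a short, self-contained proof of their theorem, with $O(\log n)$ amortized time. The algorithm has one rule: once a vertex has seen a number of flips proportional to its degree, it opens a new cluster and, subject to one test, pulls in all vertices with a similar neighborhood. The main observation is that this operation never splits a near-clique. No decomposition of the graph is maintained, no static approximation algorithm is invoked, and the only outside result used is Hoeffding's inequality.
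\end{abstract}

\section{Introduction}

In correlation clustering \cite{BBC04}, each pair among $n$ vertices carries a label $(+)$ or $(-)$. A partition of the vertices \emph{disagrees} with a $(+)$ pair that it separates and with a $(-)$ pair that it keeps together. Its cost is the number of disagreements, and we want this cost to be small. In the dynamic problem the labels are flipped one at a time, and a good partition must be available after every flip.

If the flips are fixed in advance, the random-order Pivot algorithm \cite{ACN08} can be maintained quickly \cite{BDH19,CZ19,DMM24}. The analysis breaks down against an \emph{adaptive} adversary, who sees the output and can learn the order from it. Braverman, Dharangutte, Pai, Shah, and Wang \cite{BDP25} gave the first $O(1)$-approximation with polylogarithmic update time against such an adversary, by maintaining a sparse-dense decomposition. Cao et al.\ \cite{CCL26} later obtained better bounds through a general reduction to static algorithms on a compressed input. Both proofs rest on a static approximation theorem and add a layer that makes it dynamic. This suggests a question.
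\begin{quote}
\centering
\emph{Is there one local rule whose output can be compared directly with the optimum?}
\end{quote}

\subsection{Our contribution}

We give such a rule. The model is that of \cite{BDP25}.

\begin{definition}[Adaptive label flips]\label{def:model}
The vertex set $V$ has size $n$, and initially all pairs are labeled $(-)$. Each update flips one label. The adversary chooses it knowing the entire state of the algorithm and all random bits drawn so far. The algorithm can read the number of $(+)$ neighbors of a vertex in constant time, and can list them in constant time each.
\end{definition}

If the adjacency lists are not supplied, balanced search trees provide this access at an extra $O(\log n)$ time per flip.

\begin{mdframed}
\begin{theorem}\label{thm:main}
For every constant $c\ge1$, there is a randomized algorithm that explicitly maintains a clustering under adaptive label flips and has the following guarantees for every $T$.
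\begin{enumerate}[label=(\roman*),nosep]
\item After $O(n)$ initialization, the first $T$ flips always take $O(T\log n)$ time in total.
\item With probability at least $1-T/n^{c}$, the clustering after each of these flips costs at most $10^6$ times the current optimum.
\end{enumerate}
\end{theorem}
\end{mdframed}

Thus the approximation holds at all times, with high probability, over any polynomial number of flips. This is the main theorem of \cite{BDP25}, with $O(\log n)$ in place of $O(\log^2 n)$. We have not optimized the approximation factor. Our contribution is the proof, so we compare it with the two earlier ones.

\paragraph{Comparison with \cite{BDP25}.}
That algorithm runs the decomposition of Assadi and Wang \cite{AW22} inside a neighborhood. It has further procedures to validate almost-cliques, extend them, remove sparse vertices, and dismantle almost-cliques that have shrunk. An induction over time shows that the decomposition stays valid, and the approximation then follows from \cite{AW22}. We borrow three ideas from \cite{BDP25}: a flip counter at each vertex, fresh randomness whenever a counter expires, and scanning the lists of sampled vertices to reach non-neighbors. One overwriting operation replaces all the procedures above. Our clusters need not be almost-cliques, so we do not recover the dynamic decomposition itself.

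\paragraph{Comparison with \cite{CCL26}.}
The simplest earlier route to the theorem that we know is the Pivot version of this framework. It stores a clustering together with its set $D$ of disagreements, and rebuilds both after $\Theta(|D|)$ flips. A rebuild simulates Pivot on this representation in $O(|D|)$ time, which requires weighted sampling, and produces the new set of disagreements. Its quality comes from the analysis of Pivot in \cite{ACN08}, amplified by repeating and keeping the cheapest outcome. That route gives stronger bounds than ours: a factor arbitrarily close to $3$, with $O(\log n)$ worst-case time. With a more involved static algorithm the factor drops to $1.485$. Our proof uses none of these components. In particular, our algorithm never represents disagreements or evaluates the cost of a clustering.

\paragraph{Edges and non-edges.}
From now on, $G$ is the graph of $(+)$ pairs, so a flip inserts or deletes an edge of $G$.

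\subsection{Technical overview}

Take an optimal clustering of the current graph. If almost all vertices of an optimal cluster have almost exactly that cluster as their neighborhood, we call these vertices its \emph{core}. By averaging, the vertices outside all cores have total degree $O(\OPT)$. So it is enough to keep each core together, keep different cores apart, and never leave a vertex in a cluster much larger than its degree.

When the counter of a vertex $v$ expires, we \emph{refresh} $v$: we make a new cluster of the vertices whose neighborhoods are close to that of $v$, wherever they were before. With a single threshold for ``close'', a core lying at the threshold could be cut in half. We therefore let $v$ pull in other vertices only if most of its neighbors are \emph{very} close to it. If $v$ then takes one vertex of a core, most neighbors of $v$ lie in that core. Hence some vertex of the core is very close to $v$, and so the whole core is close to $v$. A refresh thus takes all of a core or none of it.

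Now consider the last time a vertex of a given core was refreshed. No counter in the core has expired since, so the core already looked essentially as it does now. That refresh gathered the core, and no later one split it. Whatever happened earlier is irrelevant.

\subsection{Additional works on correlation clustering}

Comparing with the optimum through vertices whose neighborhood nearly equals their cluster, and paying for the other vertices separately, goes back to Bansal, Blum, and Chawla \cite{BBC04}. Our averaging argument is in that style. Measuring similarity by the symmetric difference of neighborhoods, and asking that a vertex be similar to most of its neighbors, are the notions of agreement and heaviness in \cite{CLM21}. Such quantities are estimated by sampling in \cite{AW22}.

For vertex updates, the analysis of \cite{CLMP24} also looks back at the last events that touched a cluster. The recent vertex-update algorithm of \cite{BDF26} maintains a relaxed decomposition, and shows that in that model a good clustering is easier to maintain than an exact decomposition. A dynamic decomposition relative to the maximum degree is used for graph coloring in \cite{BRW25}.

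\section{Preliminaries}

\paragraph{Notation.}
Let $N[u]$ be the set consisting of $u$ and its neighbors in $G$, and let $d(u)=|N[u]|\ge1$. We call $d(u)$ the degree of $u$. The cluster of $u$ maintained by the algorithm is $C(u)$, and $\OPT$ is the optimal cost for the current graph. We often use that $|A\sym B|$, the size of the symmetric difference, satisfies the triangle inequality. Throughout,
\[
\eps=0.01,\qquad r=\big\lceil 2\eps^{-2}\ln(4n^{c+1})\big\rceil=O(\log n).
\]

\begin{definition}\label{def:near}
A nonempty set $Q\subseteq V$ is a \emph{near-clique} if $|N[u]\sym Q|\le 4\eps|Q|$ for every $u\in Q$.
\end{definition}

\begin{proposition}[Hoeffding \cite{Hoe63}]\label{prop:hoeffding}
The average of $r$ independent $\{0,1\}$-valued random variables differs from its expectation by more than $\delta$ with probability at most $2e^{-2r\delta^2}$.
\end{proposition}

\section{The Algorithm}

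Section~\ref{sec:sub} studies one refresh in a fixed graph. Section~\ref{sec:main} says when to refresh, and Section~\ref{sec:analysis} proves Theorem~\ref{thm:main}.

\subsection{The technical subroutine}\label{sec:sub}

\begin{mdframed}
\begin{alg}\label{alg:refresh}
$\Refresh(v)$\textbf{: open a new cluster around $v$.}
\begin{enumerate}
\item Let $S=\{w\in N[v]: d(w)\le 2d(v)\}$ and $s=|S|$. Note that $v\in S$.
\item Draw $w_1,\dots,w_r$ from $S$ independently and uniformly. For $u\in V$, define
\[
h(u)=|\{i: u\in N[w_i]\}|,\qquad \est(u)=d(u)+s-2s\cdot h(u)/r .
\]
\item\label{step:test} Call $w\in S$ a \emph{witness} if $\est(w)\le 0.2s$. The call \emph{passes} if there are more than $d(v)/2$ witnesses. Let
\[
B=\begin{cases}\{v\}\cup\{u\in V:\est(u)\le 0.4s\}&\text{if the call passes,}\\ \{v\}&\text{otherwise.}\end{cases}
\]
\item Remove the vertices of $B$ from their clusters and make $B$ a new cluster.
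\end{enumerate}
\end{alg}
\end{mdframed}

The number $\est(u)$ estimates $|N[u]\sym S|$. We say that the call is \emph{accurate} if
\[
\big|\est(u)-|N[u]\sym S|\big|\le \eps s\qquad\text{for all }u\in V .
\]
The following lemma is our only use of probability.

\begin{lemma}\label{lem:accurate}
In any graph, a call is accurate with probability at least $1-1/(2n^{c})$.
\end{lemma}
\begin{proof}
Fix $u$ and let $p=|N[u]\cap S|/s$, so that $|N[u]\sym S|=d(u)+s-2sp$. Since $u\in N[w_i]$ exactly when $w_i\in N[u]$, the number $h(u)/r$ is an average of $r$ independent indicators of mean $p$. By Proposition~\ref{prop:hoeffding}, it differs from $p$ by more than $\eps/2$ with probability at most $2e^{-r\eps^2/2}\le 1/(2n^{c+1})$. Take a union bound over $u$.
\end{proof}

The degree cutoff in the definition of $S$ gives
\begin{equation}\label{eq:hits}
\sum_{u\in V}h(u)=\sum_{i=1}^r d(w_i)\le 2r\,d(v).
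\end{equation}
This controls both the running time and the size of the new cluster.

\begin{lemma}\label{lem:size}
In an accurate call, $|B|\le 32\,d(u)$ for every $u\in B$.
\end{lemma}
\begin{proof}
We may assume that the call passes, so $s>d(v)/2$. Every $u\in B\setminus\{v\}$ has $\est(u)\le0.4s$. By the definition of $\est$, this forces $h(u)\ge0.3r$, so \eqref{eq:hits} gives $|B|\le 1+\frac{20}{3}d(v)\le 8d(v)$. By accuracy, it also forces $d(u)\ge s-|N[u]\sym S|\ge0.59s>d(v)/4$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}[All or nothing]\label{lem:all}
Let $Q$ be a near-clique at the time of an accurate call. If $B$ contains a vertex of $Q$, then $Q\subseteq B$ and $|S\cap Q|>s/2$.
\end{lemma}
\begin{proof}
Let $q=|Q|$ and $x=|S\sym Q|$. All degrees in $Q$ lie between $0.96q$ and $1.04q$. For $u\in Q$, accuracy and the triangle inequality give $|\est(u)-x|\le0.01s+0.04q$. Hence
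\begin{equation}\label{eq:same}
\text{if } q\le 2s,\text{ then }\ |\est(u)-x|\le 0.09s\ \text{ for all }u\in Q .
\end{equation}

\emph{Case 1: $v\in Q$.} All degrees in $Q$ are at most $2d(v)$, so $N[v]\cap Q\subseteq S\subseteq N[v]$. Therefore $x\le|N[v]\sym Q|\le0.04q$, and
\[
|S\cap Q|\ge0.96q>d(v)/2\ge s/2 .
\]
In particular $q\le2s$ and $x\le0.08s$. By \eqref{eq:same}, $\est(u)\le0.17s$ for all $u\in Q$. So every vertex of $S\cap Q$ is a witness, the call passes, and $Q\subseteq B$.

\emph{Case 2: $v\notin Q$.} Then the call passes and some $u\in Q$ has $\est(u)\le0.4s$. We have $0.96q\le d(u)\le s+|N[u]\sym S|\le1.41s$, so $q\le2s$. Applying \eqref{eq:same} to $u$ gives $x\le0.49s$, and hence $|S\cap Q|>s/2$. The witnesses also make up more than half of $S$, so one of them lies in $Q$. Applying \eqref{eq:same} to this witness gives $x\le0.29s$. Applying it once more, every vertex of $Q$ has an estimate of at most $0.38s$. Thus $Q\subseteq B$.
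\end{proof}

\subsection{The main algorithm}\label{sec:main}

\begin{mdframed}
\begin{alg}\label{alg:main}
\textbf{Maintaining the clustering.}
\begin{enumerate}[label=(\Roman*)]
\item Initially, every vertex $u$ is a singleton cluster and has a counter $\ctr(u)=0$.
\item When a pair $\{u,v\}$ is flipped, update $G$ and add $1$ to $\ctr(u)$ and $\ctr(v)$. Then, for each $w\in\{u,v\}$ with $\ctr(w)>\eps\, d(w)$, call $\Refresh(w)$ and set $\ctr(w)=0$.
\end{enumerate}
\end{alg}
\end{mdframed}

Refreshing an isolated vertex is always accurate and makes it a singleton. We may therefore regard the initial state as the result of refreshing every vertex once. Then each cluster is created by a call, and afterwards it can only lose vertices.

\subsection{The Analysis}\label{sec:analysis}

\subsubsection*{Update time analysis}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} processes any $T$ flips in $O(T\log n)$ time.
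\end{lemma}
\begin{proof}
A call $\Refresh(v)$ finds $S$ in $O(d(v))$ time. It computes all nonzero values $h(u)$ by scanning the sets $N[w_i]$, using an array whose touched entries are cleared afterwards. By \eqref{eq:hits}, this takes $O(r\,d(v))$ time. A vertex with $h(u)=0$ has $\est(u)>s$, so step~\ref{step:test} can ignore it. We store each cluster as a doubly linked list with a pointer from each member to its header, so moving a vertex takes constant time. The call thus takes $O(r\,d(v))$ time. It resets a counter larger than $\eps\,d(v)$, and the counters receive $2T$ increments in total. The total time is $O(Tr/\eps)$.
\end{proof}

\subsubsection*{Approximation analysis}

\begin{lemma}\label{lem:approx}
Suppose that a flip has just been processed and that all calls so far were accurate. Then the maintained clustering costs at most $10^6\cdot\OPT$.
\end{lemma}

Fix this moment. From here on, $N[u]$, $d(u)$ and $C(u)$ denote current values. Let $N'[u]$ be the value of $N[u]$ at any moment from the last call $\Refresh(u)$ onwards. The counter rule ensures that
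\begin{equation}\label{eq:drift}
|N'[u]\sym N[u]|\le\ctr(u)\le\eps\, d(u).
\end{equation}

Fix an optimal clustering of the current graph. For a vertex $u$ in an optimal cluster $K$, let $\err(u)=|N[u]\sym K|$. This is the number of disagreements of the optimum at $u$, so $\sum_u\err(u)=2\,\OPT$.

\begin{definition}\label{def:core}
A vertex $u$ of an optimal cluster $K$ is \emph{bad} if $\err(u)>\eps|K|$. If $K$ has at most $\eps|K|$ bad vertices, its remaining vertices form a \emph{core}. Otherwise $K$ has no core. Let $R$ be the set of vertices that lie in no core.
\end{definition}

We show that the algorithm agrees with the optimum outside $R$, and that $R$ is cheap.

\begin{lemma}\label{lem:cores}
Each core lies within one maintained cluster, and different cores lie in different ones.
\end{lemma}
\begin{proof}
Let $Q$ be the core of $K$, and let $\tau$ be the last call $\Refresh(v)$ with $v\in Q$. From $\tau$ onwards, \eqref{eq:drift} applies to every $u\in Q$. Since $d(u)\le(1+\eps)|K|$ and $|Q|\ge(1-\eps)|K|$, we get
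\[
|N'[u]\sym Q|\le \eps\,d(u)+\err(u)+|K\setminus Q|\le 3.01\eps|K|\le4\eps|Q| .
\]
So $Q$ is a near-clique at $\tau$ and at every later call. By Lemma~\ref{lem:all}, the call $\tau$ puts all of $Q$ into its new cluster, and each later call moves all of $Q$ or none of it. Hence $Q$ now lies in one cluster, created by $\tau$ or by a later call. By the same lemma, $Q$ contains more than half of the set $S$ of that call. Two disjoint cores cannot both do so for the same call.
\end{proof}

\begin{lemma}\label{lem:rest}
$\sum_{u\in R}d(u)\le 2(\eps^{-2}+1)\,\OPT$.
\end{lemma}
\begin{proof}
Let $K$ be an optimal cluster with $b$ bad vertices, and let $e=\sum_{u\in K}\err(u)$. Then $b|K|\le e/\eps$. Also $|R\cap K|\le b/\eps$: the left side is $b$ if $K$ has a core, and is $|K|<b/\eps$ otherwise. Since $d(u)\le|K|+\err(u)$ for $u\in K$,
\[
\sum_{u\in R\cap K}d(u)\le \frac{b|K|}{\eps}+e\le(\eps^{-2}+1)\,e .
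\]
Now sum over $K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
For any vertex $u$, consider the call that created $C(u)$. There has been no later call $\Refresh(u)$, since it would have moved $u$ to a newer cluster. Lemma~\ref{lem:size} and \eqref{eq:drift} therefore give $|C(u)|\le32(1+\eps)d(u)\le33\,d(u)$. So $u$ takes part in at most $d(u)+|C(u)|\le34\,d(u)$ disagreements of the maintained clustering. By Lemma~\ref{lem:cores}, a disagreement with no endpoint in $R$ is also a disagreement of the optimum. By Lemma~\ref{lem:rest}, the total cost is at most
\[
\OPT+34\sum_{u\in R}d(u)\le\big(1+68\,(10^4+1)\big)\OPT\le10^6\cdot\OPT. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Lemma~\ref{lem:time}. For part (ii), note that $T$ flips trigger at most $2T$ calls. Condition on everything that happened before one of them. This fixes the graph, and the call draws fresh samples, so Lemma~\ref{lem:accurate} applies however the adversary has played. By a union bound, all these calls are accurate with probability at least $1-T/n^c$. In that event, Lemma~\ref{lem:approx} holds after each of the $T$ flips.
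\end{proof}

\begin{remark}[Arbitrarily long sequences]
The proof of Lemma~\ref{lem:approx} needs accuracy only from the oldest of the vertices' last refreshes onwards. Suppose that after every $n^2$ flips we also refresh all vertices and reset their counters, which adds $O(\log n)$ amortized time. Then at most $3n^2$ calls matter at any moment. So for every $t$, however large, the clustering after the $t$-th flip is a $10^6$-approximation with probability at least $1-2n^{2-c}$.
\end{remark}

\end{document}
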